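# Sharp recovery thresholds for compressed sensing models based on L1/L2 minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ratio of the $\ell_1$ and $\ell_2$ norms is used in compressed sensing because it often outperforms the $\ell_1$ norm in experiments, yet its known recovery guarantees are weaker than those for $\ell_1$. We determine how many Gaussian measurements the $\ell_1/\ell_2$ model needs. For arbitrary $k$-sparse signals $\bar x\in\mathbb R^n$ with $k\to\infty$ and $k/n\to0$, global minimization has a sharp phase transition at $2\kappa(\bar x)\log(n/k)$ measurements, where $\kappa(\bar x)$ is explicit and lies between $k/2$ and $k$. The threshold of $\ell_1$ minimization is $2k\log(n/k)$. Thus, to leading order, the ratio model is never worse and saves at most one half. It needs the fraction $2/\pi$ of the measurements when the nonzero entries are Gaussian, and $1/2$ when they are Laplace. For a class of signals with high dynamic range we also find the exact transition curve when $k/n$ has a positive limit, and it lies strictly below the Donoho–Tanner curve. We next show that $2\kappa(\bar x)\log(n/k)$ is also the threshold for stable recovery under the three noise models of Zeng, Yu and Pong. Finally, for Gaussian, uniform and Laplace entries, we prove that the algorithm of Wang, Yan, Rahimi and Lou, initialized by two linear programs, reaches $\bar x$ in a bounded number of iterations all the way down to this threshold.

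## 1. Introduction

Compressed sensing (CS) asks for the reconstruction of a $k$-sparse signal $\bar x\in\mathbb R^n$ from measurements $b=A\bar x$, where $A\in\mathbb R^{m\times n}$ and $m<n$. The standard decoder, basis pursuit, minimizes $\|x\|_1$ subject to $Ax=b$. For Gaussian $A$ its performance is known precisely. Success and failure are separated by the Donoho–Tanner curve, which becomes $m\sim2k\log(n/k)$ as $k/n\to0$ [1, 2, 5, 16].

A much studied scale-invariant alternative [14, 17, 20] is

$$
\min_{x\in\mathbb R^n}\ \omega(x):=\frac{\|x\|_1}{\|x\|}\qquad{\rm s.t.}\quad Ax=b. \tag{1.1}
$$

For noisy measurements, Zeng, Yu and Pong [22] considered

$$
\min_{x\in\mathbb R^n}\ \omega(x)\qquad{\rm s.t.}\quad q(x)\le0, \tag{1.2}
$$

with three main choices of $q$, in which $\sigma,\gamma>0$:

1. **Gaussian noise:** $q_1(x)=\|Ax-b\|^2-\sigma^2$.
2. **Cauchy noise:** $q_2(x)=\sum_{i=1}^m\log(1+\gamma^{-2}(Ax-b)_i^2)-\sigma$.
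3. **Noise with $r$ outliers:** $q_3(x)=\min_{\|z\|_0\le r}\|Ax-b-z\|^2-\sigma^2$.

The reason for accepting a nonconvex objective is the expectation that it needs fewer measurements. Existing theory does not confirm this. Local optimality of $\bar x$ was proved under strengthened null space properties in [14, 19]. Global optimality was proved in [19], and extended to other ratios in [21, 25], under the condition $\omega>3\sqrt k$ on $\ker A\setminus\{0\}$, whereas $\omega>2\sqrt k$ already suffices for basis pursuit [23]. On the algorithmic side, it was shown in [22] that the iterates of the method of [17, Eq. 11] converge linearly to a stationary point if they are bounded. That result does not say whether they are bounded, or whether the limit is $\bar x$. Thresholds have been studied for other decoders, such as reweighted $\ell_1$ minimization [10] and $\ell_p$ minimization [24], but we know of no sharp threshold for (1.1).

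In this paper we find this threshold. Let $T_t$ denote soft thresholding at level $t$, and define the *recovery index*

$$
\kappa(\bar x):=\sup_{a\ge0}\left\{\Big(\omega(\bar x)+\Big\|T_1\Big(\frac{a\bar x}{\|\bar x\|}\Big)\Big\|\Big)^2-a^2\right\}. \tag{1.3}
$$

Our main result, Theorem 4.3, states that if $k\to\infty$ and $k/n\to0$, then (1.1) passes from failure to exact recovery at

$$
m^*:=2\kappa(\bar x)\log(n/k). \tag{1.4}
$$

Nothing is assumed about the nonzero entries of $\bar x$. We always have $k/2\le\kappa(\bar x)\le k$. When the magnitudes have a log-concave tail, $\kappa(\bar x)\sim\|\bar x\|_1^2/\|\bar x\|^2$, so the model replaces $k$ by the numerical sparsity of [11]. When $k/n$ has a positive limit, we find the exact curve for local optimality, and prove that it is also the curve for global optimality for a class of signals with high dynamic range (Theorem 4.6). We then show that $m^*$ is the threshold for stable recovery by all three versions of (1.2) (Theorem 5.1).

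We also show that the gain can be realized efficiently. Under three scalar inequalities on the law of the magnitudes, the algorithm of [17], suitably initialized, has bounded iterates and reaches $\bar x$ after a number of steps independent of the dimension (Theorem 6.6). For Gaussian, uniform and Laplace entries these inequalities hold down to the threshold (1.4).

Our probabilistic tools are classical. Gordon's theorem [8] was brought to CS in [15], sharpened in [2, 16], and applied to nonconvex regularizers in [12]. The $\ell_1$-quotient property goes back to [6, 18]. For a nonconvex problem, Gordon's theorem generally gives only a sufficient condition. The point here is that the level sets of $\omega$ satisfy an inequality with constant $\sqrt{\kappa(\bar x)}$, and that the quotient property produces feasible points for which this inequality is asymptotically tight.

Section 2 collects notation and known facts, and section 3 studies the recovery index. Sections 4 and 5 treat (1.1) and (1.2), respectively. The algorithm is analyzed in section 6.

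## 2. Notation and preliminaries

We write $\|\cdot\|$ for the Euclidean norm, and $x_I$ for the vector that agrees with $x$ on $I$ and vanishes elsewhere. The signal $\bar x\ne0$ is deterministic and has support $S$ of size $k<n$. We set

$$
\bar v:=\bar x/\|\bar x\|,\qquad\bar\omega:=\omega(\bar x),\qquad L:=\log(n/k),\qquad\lambda:=\sqrt{m/(2L)}.
$$

Except in section 3, the matrix $A$ has independent standard Gaussian entries. The letter $g$ denotes a standard Gaussian vector or scalar, and $U$ an independent uniform variable on $[-1,1]$. In asymptotic statements, $k$, $m$ and $\bar x$ depend on $n\to\infty$, and "w.h.p." means with probability tending to one. The *sparse regime* is $k\to\infty$, $k/n\to0$.

Soft thresholding is given by $(T_ty)_i={\rm sign}(y_i)(|y_i|-t)_+$. We have $u=T_ty$ if and only if $y-u\in t\,\partial\|u\|_1$, and both $T_t$ and $I-T_t$ are nonexpansive. We will use the elementary identities

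$$
\|T_ty\|=\max_{\|v\|\le1}\{\langle y,v\rangle-t\|v\|_1\}, \tag{2.1}
$$

$$
\inf_{a\in\mathbb R}\{\sqrt{a^2+\Lambda^2}-ac\}=\Lambda\sqrt{1-c^2}\qquad(\Lambda\ge0,\ |c|\le1), \tag{2.2}
$$

$$
(T_ty)^2=y^2+t^2-2t\,\mathbb E|y+tU|\qquad(y\in\mathbb R). \tag{2.3}
$$

The maximum in (2.1) is attained at a vector supported in the support of $y$. We also write $\psi(\tau):=\mathbb E(|g|-\tau)_+^2$. A shift of the integration variable gives $\psi(\tau)\le e^{-\tau^2/2}$ for $\tau\ge0$.

**Definition 2.1 (Profile).** A *profile* is a random variable $X>0$ with $\mathbb EX^2=1$. We write $\mu:=\mathbb EX$. Let $X_n$ have the empirical distribution of $\sqrt k|\bar v_i|$, $i\in S$. The signals *have profile $X$* if $k\to\infty$ and $X_n\to X$ in distribution.

Since the second moments agree, we may realize this convergence almost surely and in $L^2$. Suppose that the nonzero entries are independent copies of a square integrable $Z\neq0$, drawn independently of $A$. Then the law of large numbers gives the profile $|Z|/\|Z\|_{L^2}$, and our results apply conditionally on the signal.

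The Gaussian width of a bounded set $K$ is $W(K):=\mathbb E\sup_{z\in K}\langle g,z\rangle$. The next lemma is the standard combination of Gordon's comparison inequalities [7, 8] with Gaussian concentration. In (ii), one compares $\langle y,Az\rangle$ with $\langle g,z\rangle+R\langle g',y\rangle$, where $g'$ is an independent standard Gaussian vector.

**Lemma 2.2 (Gordon).** *Let $s\ge0$. Each of the following holds with probability at least $1-e^{-s^2/2}$.*

(i) *For a fixed set $\Sigma$ of unit vectors, $\inf_{h\in\Sigma}\|Ah\|\ge\sqrt{m-1}-W(\Sigma)-s$.*

(ii) *For a fixed compact convex set $K$ of vectors of norm at most $R$,*

$$
\min_{\|y\|=1}\max_{z\in K}\langle y,Az\rangle\ge W(K)-R(\sqrt m+s).
$$

*If the right side is positive, then $AK$ contains the ball of that radius about the origin.*

(iii) *For a fixed index set $I$, $\|Au\|\le(\sqrt m+\sqrt{|I|}+s)\|u\|$ for all $u$ supported in $I$.*

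**Lemma 2.3 ([1, Theorem I]).** *Let $D$ be a closed convex cone with polar $D^\circ$, and let $\Delta(D):=\mathbb E\,{\rm dist}^2(g,D^\circ)$. Let $m<n$ and $\eta\in(0,1)$. The probability that $\ker A\cap D=\{0\}$ is at least $1-\eta$ if $m\ge\Delta(D)+\sqrt{8n\log(4/\eta)}$, and at most $\eta$ if $m\le\Delta(D)-\sqrt{8n\log(4/\eta)}$.*

A random variable is *symmetric unimodal* if it is distributed as $VU$ with $V\ge0$ independent of $U$. By theorems of Khinchin and Wintner, this class contains every variable with an even density that is nonincreasing on $(0,\infty)$, and it is closed under independent sums; see [4, Chapter 1].

**Lemma 2.4.** *If $Y$ and $Z$ are independent, integrable and symmetric unimodal, then*

$$
(\mathbb E|Y+Z|)^2\ge(\mathbb E|Y|)^2+\tfrac23(\mathbb E|Z|)^2.
$$

*Proof.* Let $U'$ be an independent copy of $U$. For $y\ge z\ge0$ with $y>0$, we have $\mathbb E|yU+zU'|=y/2+z^2/(6y)$. It follows that $\mathbb E|yU+zU'|\ge(y^2/4+z^2/6)^{1/2}$ for all $y,z\ge0$, in either order. The right side is convex in $(y,z)$. Writing $Y=VU$ and $Z=V'U'$, we conclude by Jensen's inequality. ∎

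## 3. The recovery index

This section is deterministic. We first relate (1.3) to the level sets of $\omega$, and then compute it.

### 3.1. Optimality conditions

Let $B_S$ be the set of vectors supported in $S$ with norm at most one.

**Lemma 3.1.** *The number $\sqrt{\kappa(\bar x)}$ is the smallest $\Lambda\ge0$ such that*

$$
\bar\omega-\|v\|_1\le\Lambda\sqrt{1-\langle v,\bar v\rangle^2}\qquad\text{for all }v\in B_S. \tag{3.1}
$$

*Proof.* The inequality $\kappa(\bar x)\le\Lambda^2$ says that $\bar\omega+\|T_1(a\bar v)\|\le\sqrt{a^2+\Lambda^2}$ for all $a\in\mathbb R$. By (2.1), this is equivalent to

$$
\bar\omega-\|v\|_1\le\sqrt{a^2+\Lambda^2}-a\langle v,\bar v\rangle\qquad\text{for all }a\in\mathbb R,\ v\in B_S.
$$

Now minimize over $a$ using (2.2). ∎

**Proposition 3.2 (Level set inequality).** *If $x\ne0$ and $\omega(x)\le\bar\omega$, then $h:=x-\bar x$ satisfies*

$$
\|h_{S^c}\|_1\le\sqrt{\kappa(\bar x)}\,\|h\|.
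$$

*Proof.* Put $v=x_S/\|x\|\in B_S$. Then

$$
\|h_{S^c}\|_1=\|x\|_1-\|x_S\|_1\le\|x\|(\bar\omega-\|v\|_1)\overset{\rm(a)}\le\sqrt{\kappa(\bar x)}\sqrt{\|x\|^2-\langle x,\bar v\rangle^2}\overset{\rm(b)}\le\sqrt{\kappa(\bar x)}\,\|h\|,
$$

where (a) is Lemma 3.1, and (b) holds because $\sqrt{\|x\|^2-\langle x,\bar v\rangle^2}$ is the distance from $x$ to the line $\mathbb R\bar x$. ∎

Local optimality is governed by a convex cone. The underlying directional derivative appears in [14] and [19, Section 3]. Put

$$
\bar w:={\rm sign}(\bar x)-\bar\omega\bar v,\qquad D:=\{h:\ \langle\bar w,h\rangle+\|h_{S^c}\|_1\le0\},
$$

and note that $\bar w$ is supported in $S$ and $\|\bar w\|^2=k-\bar\omega^2$.

**Lemma 3.3.** *Let $b=A\bar x\ne0$. If $\ker A\cap D=\{0\}$, then $\bar x$ is a strict local minimizer of (1.1). Otherwise it is not a local minimizer.*

*Proof.* For $x=\bar x+h$ with $h$ small,

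$$
\|x\|_1-\bar\omega\|x\|=\big(\langle\bar w,h\rangle+\|h_{S^c}\|_1\big)-\bar\omega\big(\|x\|-\langle\bar v,x\rangle\big).
$$

The second bracket is $O(\|h\|^2)$. It is positive for $h\in\ker A\setminus\{0\}$, since such an $h$ is not parallel to $\bar x$. If $\ker A\cap D=\{0\}$, then by compactness the first bracket is at least a positive multiple of $\|h\|$ on $\ker A$. Otherwise the first bracket is nonpositive along a ray in $\ker A$. ∎

### 3.2. Evaluating the index

For a profile $X$, define

$$
G_X(s):=\big(\mu+\|(sX-1)_+\|_{L^2}\big)^2-s^2,\qquad\kappa(X):=\sup_{s\ge0}G_X(s).
$$

Substituting $a=s\sqrt k$ in (1.3) gives $\kappa(\bar x)=k\,\kappa(X_n)$.

**Proposition 3.4.** *Let $X$ be a profile.*

(i) *We have $\max\{\mu^2,1-\mu^2\}\le\kappa(X)\le1$, and $\kappa(X)<1$ unless $X$ is constant. In particular, $k/2\le\kappa(\bar x)\le k$ for every $\bar x$.*

(ii) *If the signals have profile $X$, then $\kappa(\bar x)/k\to\kappa(X)$.*

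(iii) *If $t\mapsto\mathbb P(X>t)$ is log-concave, then $\kappa(X)=\mu^2$.*

(iv) *If $X$ has a nonincreasing density on $(0,\infty)$ and $\mu^2\le1/5$, then $\kappa(X)=1-\mu^2$.*

*Proof.* Write $R_s=\|(sX-1)_+\|_{L^2}$ and $\epsilon_s=\mathbb E(1-sX)_+^2$. Then

$$
R_s^2=(s-\mu)^2+1-\mu^2-\epsilon_s,\qquad G_X(s)=1-\mu^2+2\mu(R_s-s+\mu)-\epsilon_s.
$$

Since $0\le\epsilon_s\to0$ as $s\to\infty$, we obtain

$$
\lim_{s\to\infty}G_X(s)=1-\mu^2,\qquad G_X(s)\le1-\mu^2+\frac1{s-1}\quad(s>1). \tag{3.2}
$$

Together with $G_X(0)=\mu^2$, this proves the lower bound in (i).

If $R_s=0$, then $G_X(s)\le\mu^2$. Otherwise, let $V=(sX-1)_+/R_s$ and $c=\mathbb E[VX]\in(0,1]$. Then $R_s=sc-\mathbb EV$ and $\mu\le c\,\mathbb EV+\|X-cV\|_{L^2}=c\,\mathbb EV+\sqrt{1-c^2}$. Hence

$$
\mu+R_s\le sc+\sqrt{1-c^2}-(1-c)\mathbb EV<\sqrt{1+s^2}.
$$

The last inequality is clear if $c=1$, and follows from Cauchy–Schwarz and $\mathbb EV>0$ if $c<1$. Thus $G_X(s)<1$. Item (i) now follows from (3.2) and the continuity of $G_X$, since $\mu<1$ for nonconstant $X$.

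For (ii), convergence in $L^2$ gives $G_{X_n}\to G_X$ uniformly on bounded intervals, and (3.2) controls large $s$ uniformly in $n$.

For (iii), let $N_t:=\|(X-t)_+\|_{L^2}$. The function $N_t^2=2\int_0^\infty y\,\mathbb P(X>t+y)\,dy$ is log-concave, because marginals of log-concave functions are log-concave [13]. Its value at $0$ is $1$ and its derivative there is $-2\mu$. Therefore $N_t\le e^{-\mu t}$. For $t>0$ and $y=\mu t$, this gives

$$
t^2\big(G_X(1/t)-\mu^2\big)=2yN_t+N_t^2-1\le2e^{-y}(y-\sinh y)\le0.
$$

For (iv), let $\widetilde X$ be $X$ multiplied by an independent uniform sign. By (2.3), Lemma 2.4 and $\mu^2(1-\mu^2)\le1/6$,

$$
R_s^2=s^2+1-2\,\mathbb E|s\widetilde X+U|\le s^2+1-2\sqrt{\mu^2s^2+1/6}\le\big(\sqrt{s^2+1-\mu^2}-\mu\big)^2.
$$

The last bracket is nonnegative, so $G_X(s)\le1-\mu^2$. ∎

**Remark 3.5.** By Propositions 3.2 and 3.4(i), $\omega(\bar x+h)\le\bar\omega$ implies $\|h\|_1\le2\sqrt k\|h\|$. Hence (1.1) recovers all nonzero $k$-sparse vectors whenever $\omega>2\sqrt k$ on $\ker A\setminus\{0\}$. This closes the gap, noted in [25], between the constant $3$ for $\ell_1/\ell_2$ and the constant $2$ for $\ell_1$.

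## 4. Phase transitions of model (1.1)

Throughout this section, $b=A\bar x$.

### 4.1. The sparse regime

We need two estimates for Gaussian matrices.

**Lemma 4.1.** *Let $\Lambda,s\ge0$. With probability at least $1-e^{-s^2/2}$,*

$$
\|Ah\|\ge\big(\sqrt{m-1}-\Lambda\sqrt{2L}-\sqrt{2k}-s\big)\|h\|\qquad\text{whenever }\|h_{S^c}\|_1\le\Lambda\|h\|.
$$

*Proof.* Put $\tau=\sqrt{2L}$. Every such unit vector $h$ satisfies $\langle g,h\rangle\le\tau\Lambda+\|g_S+T_\tau g_{S^c}\|$. The last norm has second moment at most $k+n\psi(\tau)\le2k$. Apply Lemma 2.2(i). ∎

The next lemma says that reproducing the measurements of a sparse vector $u$ from the remaining columns costs about $\lambda\|u\|$ in the $\ell_1$ norm. It is essential that the same constant $\lambda$ appears in both directions.

**Lemma 4.2.** *Consider the sparse regime, and suppose that $\lambda^2/k$ stays in a compact subset of $(0,\infty)$. Fix index sets $S'$ with $|S'|\le k+1$. There are numbers $\eta_n\to0$ such that w.h.p. the following hold.*

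**(K)** *Every $h\in\ker A$ satisfies $\|h_{S^c}\|_1\ge(1-\eta_n)\lambda\|h\|$.*

**(Q)** *For every $u$ supported in $S'$, there is $z$ vanishing on $S'$ such that*

$$
Az=Au,\qquad\|z\|_1\le(1+\eta_n)\lambda\|u\|,\qquad\|z\|\le\eta_n\|u\|.
$$

*Proof.* By a diagonal argument, it suffices to treat each fixed $\eta\in(0,1)$ in place of $\eta_n$. Since $m$ has order $kL$, we have $k=o(m)$ and $\log(n/m)\sim L$. Property (K) follows from Lemma 4.1 with $\Lambda=(1-\eta)\lambda$ and $s=\sqrt k$.

For (Q), consider

$$
K=\{z:\ z_{S'}=0,\ \|z\|_1\le1,\ \|z\|\le m^{-1/2}\}.
$$

Choose $m$ disjoint blocks of $J=\lfloor(n-|S'|)/m\rfloor$ indices outside $S'$. In each block, place the value ${\rm sign}(g_j)/m$ at an index where $|g_j|$ is largest. The resulting vector belongs to $K$. Therefore

$$
W(K)\ge\mathbb E\max_{j\le J}|g_j|=(1+o(1))\sqrt{2L}.
$$

By Lemma 2.2(ii) with $s=\sqrt m$, w.h.p. $AK$ contains the ball of radius $W(K)-2$. By Lemma 2.2(iii), w.h.p. $\|Au\|\le(1+o(1))\sqrt m\|u\|$ for all $u$ supported in $S'$. Hence $Au=Az$ for some $z\in(1+o(1))\lambda\|u\|K$. Since $\lambda/\sqrt m\to0$, this proves (Q). ∎

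We can now prove the main theorem.

**Theorem 4.3 (Sharp threshold for (1.1)).** *Let $m^*$ be given by (1.4), and let $s\ge0$. If*

$$
\sqrt{m-1}>\sqrt{m^*}+\sqrt{2k}+s, \tag{4.1}
$$

*then $\bar x$ is the unique global minimizer of (1.1) with probability at least $1-e^{-s^2/2}$. Moreover, for every sequence of signals in the sparse regime and every fixed $\varepsilon\in(0,1)$, the following hold.*

(i) *If $m\ge(1+\varepsilon)m^*$, then w.h.p. $\bar x$ is the unique global minimizer of (1.1).*

(ii) *If $m\le(1-\varepsilon)m^*$, then w.h.p. there is $x\neq0$ with $Ax=A\bar x$ and $\omega(x)<\omega(\bar x)$.*

*Proof.* Under (4.1), Lemma 4.1 with $\Lambda=\sqrt{\kappa(\bar x)}$ shows that, with the stated probability, no $h\in\ker A\setminus\{0\}$ satisfies the inequality in Proposition 3.2. This proves the first assertion. Since $m^*\ge kL$ and $L\to\infty$, taking $s=\sqrt k$ gives (i).

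We turn to (ii). Deleting rows of $A$ enlarges the feasible set, so we may assume that $m=\lfloor(1-\varepsilon)m^*\rfloor$. Then $\lambda^2\sim(1-\varepsilon)\kappa(\bar x)$, and Lemma 4.2 applies. Fix $j\notin S$, take $S'=S\cup\{j\}$, and assume (Q). Since $\kappa(\bar x)\to\infty$, for large $n$ we have

$$
\Lambda:=(1+\eta_n)\lambda+1<\sqrt{\kappa(\bar x)}.
$$

By Lemma 3.1, there is $v\in B_S$ such that

$$
\|v\|_1+\Lambda d<\bar\omega,\qquad\text{where }c:=\langle v,\bar v\rangle,\quad d:=\sqrt{1-c^2}. \tag{4.2}
$$

After a change of sign and a small perturbation, we may assume that $c>0$. Let $e_j$ be the $j$th coordinate vector, and put

$$
u:=\frac{\|\bar x\|}{c}\Big(v+\sqrt{1-\|v\|^2}\,e_j\Big).
$$

Then $\|u\|=\|\bar x\|/c$ and $\|u-\bar x\|=d\|u\|$. Since $\|v\|\ge c$, we also have $\|u\|_1\le(\|v\|_1+d)\|u\|$.

Apply (Q) to $\bar x-u$ to obtain $z$, and let $x=u+z$. Then $Ax=A\bar x$, and

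$$
\|x\|_1\le(\|v\|_1+d)\|u\|+(\Lambda-1)d\|u\|\overset{\rm(a)}<\bar\omega\|u\|\overset{\rm(b)}\le\bar\omega\|x\|,
$$

where (a) is (4.2), and (b) holds because $u$ and $z$ have disjoint supports. ∎

Combining Theorem 4.3 with Proposition 3.4 gives explicit constants.

**Corollary 4.4.** *In the sparse regime, signals with profile $X$ have the sharp threshold $2\kappa(X)k\log(n/k)$. Here $\kappa(X)<1$ unless $X$ is constant. In particular:*

| Law of the nonzero entries | $\pm1$ | uniform on $[-1,1]$ | centered Gaussian | Laplace |
|---|---|---|---|---|
| $\kappa(X)$ | $1$ | $3/4$ | $2/\pi$ | $1/2$ |

**Remark 4.5 (Local versus global optimality).** For a nonconstant profile, local optimality has the sharp threshold $2(1-\mu^2)kL$ in the sparse regime. Indeed, every $h\in D$ satisfies $\|h_{S^c}\|_1\le\|\bar w\|\|h\|$, so Lemmas 3.3 and 4.1 give sufficiency. If $(1+\eta_n)\lambda\le\|\bar w\|$, then (Q) with $S'=S$ and $u=\bar w$ gives $0\neq z-\bar w\in\ker A\cap D$. Thus, for Gaussian entries, $\bar x$ is a strict local minimizer but not a global one when $m/(2kL)$ converges to a point of $(1-2/\pi,\,2/\pi)$. The same argument with ${\rm sign}(\bar x)$ in place of $\bar w$ gives the known threshold $2kL$ of basis pursuit.

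### 4.2. The proportional regime

For $\rho\in(0,1)$ and $\theta\in(0,1]$, let

$$
\delta_\theta(\rho):=\min_{\tau\ge0}\{\rho(1+\theta\tau^2)+(1-\rho)\psi(\tau)\}. \tag{4.3}
$$

The Donoho–Tanner curve is $m/n=\delta_1(k/n)$; see [1, 16]. The objective in (4.3) has negative derivative at $0$, so its minimizer is positive. Consequently $\delta_\theta(\rho)<\delta_1(\rho)<1$ for $\theta<1$.

**Theorem 4.6 (Exact transition curve).** *Suppose that $k/n\to\rho\in(0,1)$, that $m/n\to\delta\in(0,1)$, and that the signals have a nonconstant profile $X$. Put $\theta=1-\mu^2$ and $\delta^*=\delta_\theta(\rho)$.*

(i) *If $\delta<\delta^*$, then w.h.p. $\bar x$ is not a local minimizer of (1.1). If $\delta>\delta^*$, then w.h.p. it is a strict local minimizer.*

(ii) *Suppose also that $X$ has a nonincreasing density on $(0,\infty)$ and $\mu^2\le1/5$. If $\delta>\delta^*$, then w.h.p. $\bar x$ is the unique global minimizer of (1.1).*

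*Proof.* The polar of $D$ is generated by the vectors $\bar w+\zeta$ with $\zeta_S=0$ and $\|\zeta\|_\infty\le1$. Thus

$$
{\rm dist}^2(g,D^\circ)=\inf_{\tau\ge0}\{\|g_S-\tau\bar w\|^2+\|T_\tau g_{S^c}\|^2\}.
$$

After division by $n$, the convex function in braces converges pointwise in probability to the coercive function in (4.3). Hence the infima converge in probability. They are bounded by the uniformly integrable variables $\|g\|^2/n$, so $\Delta(D)/n\to\delta^*$. Lemmas 2.3 and 3.3 now give (i).

To prove (ii), let $\tau$ be the minimizer in (4.3), and put $H(y)=\mathbb E|y+\tau U|$. This function is even and $1$-Lipschitz, and $H(y)\ge|y|$. We proceed in three steps.

**Step 1: a scalar inequality.** We claim that

$$
\mathbb EH(g+sX)\ge\mu\sqrt{s^2+\delta^*/\rho}\qquad\text{for all }s\in\mathbb R. \tag{4.4}
$$

Let $I_j=\mathbb E(|g|-\tau)_+^j$ and $\chi=\tau I_2/I_1$. Optimality of $\tau$ gives $(1-\rho)I_1=\rho\theta\tau$, and hence $\delta^*/\rho=1+\theta(\tau^2+\chi)$. Gaussian integration by parts gives $I_3+\tau I_2=2I_1$. Since $I_1I_3\ge I_2^2$, it follows that

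$$
\chi\le2-\chi^2/\tau^2\le2-\chi/2+\tau^2/16.
$$

Thus $\chi\le4/3+\tau^2/24$. Using $\mu^2\le1/5$ and $\mu^2\theta\le4/25$, we obtain

$$
\frac{\mu^2\delta^*}\rho\le\frac{31}{75}+\frac{\tau^2}6\le\frac4{3\pi}+\frac{\tau^2}6.
$$

On the other hand, with $\widetilde X$ as in the proof of Proposition 3.4, two applications of Lemma 2.4 give

$$
(\mathbb EH(g+sX))^2=(\mathbb E|s\widetilde X+g+\tau U|)^2\ge\mu^2s^2+\frac4{3\pi}+\frac{\tau^2}6.
$$

This proves (4.4).

**Step 2: a bound uniform in $a$.** Let $g'=g-\langle g,\bar v\rangle\bar v$. We claim that, uniformly in $a\in\mathbb R$,

$$
\sum_{i\in S}H(g_i'+a\bar v_i)\ge\bar\omega\sqrt{a^2+n\delta^*}-o_{\mathbb P}(n). \tag{4.5}
$$

Fix $B>0$ and write $a=s\sqrt k$. Replacing $g'$ by $g$ changes the sum by $O_{\mathbb P}(\sqrt k)$. After this replacement, the sum divided by $k$ has variance at most $1/k$, has mean tending to $\mathbb EH(g+sX)$, and is $1$-Lipschitz in $s$. So (4.4) gives (4.5) uniformly for $|s|\le B$. For $|s|>B$, the sum is at least

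$$
|a|\bar\omega-|\langle g',{\rm sign}(\bar x)\rangle|\ge\bar\omega\sqrt{a^2+n\delta^*}-\frac n{2B}-O_{\mathbb P}(\sqrt k).
$$

Since $B$ is arbitrary, (4.5) follows.

By (2.3), $g'\perp\bar v$, the law of large numbers and (4.5),

$$
\begin{aligned}
\|T_\tau(g'+a\bar v)\|^2&=a^2+\|g'_S\|^2+k\tau^2+\|T_\tau g_{S^c}\|^2-2\tau\sum_{i\in S}H(g_i'+a\bar v_i)\\
&\le\big(\sqrt{a^2+n\delta^*}-\tau\bar\omega\big)^2+o_{\mathbb P}(n).
\end{aligned}
$$

Since $\delta^*>\rho\theta\tau^2\ge4\rho\mu^2\tau^2$, we have $\sqrt{n\delta^*}\ge2\tau\bar\omega$ for large $n$. Therefore $y\mapsto(\sqrt{a^2+y}-\tau\bar\omega)^2$ has derivative at least $1/2$ for $y\ge n\delta^*$. Fixing $\delta'\in(\delta^*,\delta)$, we conclude that w.h.p.

$$
\tau\bar\omega+\|T_\tau(g'+a\bar v)\|\le\sqrt{a^2+n\delta'}\qquad\text{for all }a\in\mathbb R. \tag{4.6}
$$

**Step 3: the width of the level set.** Assume (4.6). Let $x\ne0$ satisfy $\omega(x)\le\bar\omega$, and put $v=x/\|x\|$. By (2.1), we have $\langle g',v\rangle\le\sqrt{a^2+n\delta'}-a\langle v,\bar v\rangle$ for every $a$. By (2.2),

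$$
\langle g',x-\bar x\rangle=\langle g',x\rangle\le\sqrt{n\delta'}\,{\rm dist}(x,\mathbb R\bar x)\le\sqrt{n\delta'}\,\|x-\bar x\|.
$$

Let $\Sigma$ consist of the vectors $(x-\bar x)/\|x-\bar x\|$ for all such $x\ne\bar x$. We have shown that w.h.p. $\sup_{h\in\Sigma}\langle g,h\rangle\le\sqrt{n\delta'}+|\langle g,\bar v\rangle|$. This supremum is $1$-Lipschitz in $g$, so its variance is at most one. Hence $W(\Sigma)\le\sqrt{n\delta'}+O(1)$. Since $\delta'<\delta$, Lemma 2.2(i) shows that w.h.p. $\Sigma\cap\ker A=\emptyset$. ∎

For example, (ii) applies when the magnitudes are squares of exponential variables, for which $\mu^2=1/6$. Some restriction on $X$ is necessary: by Remark 4.5, the local and global thresholds differ for Gaussian entries when $\rho$ is small. We do not determine the global threshold for general profiles at fixed $\rho>0$.

## 5. Compressed sensing with noise

Solution existence for (1.2) with $q_1$ or $q_2$ was established in [22] under the spherical section property. We now obtain existence and error bounds for all three models, with the optimal number of measurements.

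**Theorem 5.1 (Sharp threshold for (1.2)).** *Consider the sparse regime, and fix $\varepsilon\in(0,1)$. There is $c>0$, depending only on $\varepsilon$, such that w.h.p. the following hold simultaneously for all $b,\sigma,\gamma$, all $r\le cm/2$, and all $q\in\{q_1,q_2,q_3\}$ with $q(\bar x)\le0<q(0)$.*

(i) *If $m\ge(1+\varepsilon)m^*$, then (1.2) has an optimal solution. Every feasible $x$ with $\omega(x)\le\bar\omega$, and in particular every optimal solution, satisfies*

$$
\|x-\bar x\|\le\begin{cases}\dfrac{2\sigma}{c\sqrt m}&\text{if }q=q_1\text{ or }q=q_3,\\[8pt]\dfrac{2\gamma}c\sqrt{e^{2\sigma/(cm)}-1}&\text{if }q=q_2.\end{cases}
$$

(ii) *If $m\le(1-\varepsilon)m^*$, then some neighborhood of $\bar x$, depending only on $A$ and $\bar x$, contains no optimal solution of (1.2), however small $\sigma$ is.*

*Proof.* Choose $c\in(0,1/2)$ so small that

$$
\sqrt{1-c}-(1+\varepsilon)^{-1/2}-2\sqrt{c\log(e/c)}\ge2c.
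$$

There are at most $\exp(cm\log(e/c))$ sets $I$ of at least $(1-c)m$ rows. Apply Lemma 4.1 to each corresponding submatrix, with $\Lambda=\sqrt{\kappa(\bar x)}$ and $s=2\sqrt{cm\log(e/c)}$. In case (i) we have $k=o(m)$. A union bound and Proposition 3.2 then show that w.h.p.

$$
\|(A(x-\bar x))_I\|\ge c\sqrt m\,\|x-\bar x\|\qquad\text{whenever }\omega(x)\le\bar\omega,\ |I|\ge(1-c)m. \tag{5.1}
$$

Let $x$ also be feasible. For $q_3$, delete the at most $2r$ rows used as outliers for $x$ or $\bar x$. On the remaining rows, the left side of (5.1) is at most $2\sigma$. The case $q_1$ corresponds to $r=0$. For $q_2$, each of $Ax-b$ and $A\bar x-b$ has at most $cm/2$ entries of magnitude greater than $\gamma\sqrt{e^{2\sigma/(cm)}-1}$. Deleting these rows and applying (5.1) gives the stated bound.

The set $\{x:\ q(x)\le0,\ \|x\|_1\le\bar\omega\|x\|\}$ is therefore compact. It contains $\bar x$ and excludes $0$, so $\omega$ attains its minimum there. This proves (i).

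For (ii), take $x$ from Theorem 4.3(ii). Then $q(x)=q(\bar x)\le0$, while $\omega>\omega(x)$ on a neighborhood of $\bar x$. ∎

## 6. An algorithm for (1.1) that reaches the true signal

We return to $b=A\bar x$. Step 1 below is the iteration of [17, Eq. 11], which is Algorithm 1 in [22]. Only the initialization is added. It resembles one step of the nonlinear inverse power method [9].

> **Algorithm 1.**
>
> **Step 0.** Choose $\widehat x\in\arg\min\{\|x\|_1:\ Ax=b\}$, and then
> $$x^0\in\arg\min\Big\{\frac{\|x\|_1}{\langle x,\widehat x\rangle}:\ Ax=b,\ \langle x,\widehat x\rangle>0\Big\}. \tag{6.1}$$
> Choose $\alpha>0$.
>
> **Step 1.** For $j=0,1,\ldots$, compute
> $$x^{j+1}=\arg\min_{Ax=b}\Big\{\|x\|_1-\frac{\omega(x^j)}{\|x^j\|}\langle x,x^j\rangle+\frac\alpha2\|x-x^j\|^2\Big\}. \tag{6.2}$$

Problem (6.1) becomes a linear program under the Charnes–Cooper substitution [3], and (6.2) is a convex quadratic program.

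Let $X$ be a profile without atoms. For $t\ge0$ with $P_t:=\mathbb P(X>t)>0$, recall that $N_t=\|(X-t)_+\|_{L^2}$, and set

$$
\mu_t:=\frac{\mathbb E(X-t)_+}{N_t},\qquad c_t:=\frac{\mathbb E[X(X-t)_+]}{N_t},\qquad d_t:=\sqrt{1-c_t^2},\qquad p_t:=\mathbb E\min\{X/t,1\}^2,
$$

with $p_0=1$. These functions are continuous. Writing $X=\min\{X,t\}+(X-t)_+$ and differentiating gives

$$
c_t=N_t+t\mu_t,\qquad d_t^2=t^2(p_t-\mu_t^2),\qquad\mu_t'=-\frac{P_t-\mu_t^2}{N_t}<0,\qquad c_t'=t\mu_t'. \tag{6.3}
$$

The strict inequality follows from Cauchy–Schwarz, since $X$ has no atoms. In particular, $c_t$ is strictly decreasing.

**Assumption 6.1.** *The signals are in the sparse regime and have a profile $X$ without atoms, and $m/(2kL)\to\ell^2$ with $\ell\in(0,\infty)$. There is $\bar t>0$ with $P_{\bar t}>0$ such that*

(A1) $p_{\bar t}<\ell^2$;

(A2) $2d_{\bar t}(\mu_{\bar t}+\ell d_{\bar t})<\ell$;

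(A3) $p_t-\mu_t^2<\ell^2c_t^2$ *for all* $t\in[0,\bar t]$.

We verify this assumption for the standard signal models in section 6.2.

### 6.1. Convergence analysis

Throughout this subsection, Assumption 6.1 holds. Replacing $(\bar x,\alpha)$ by $(a\bar x,\alpha/a)$ multiplies the iterates by $a>0$, so we normalize $\|\bar x\|=\sqrt k$. We work on the event that (K) and (Q) hold with $S'=S$. The arguments are then deterministic, and statements for large $n$ hold uniformly on this event. For vectors, $o(\cdot)$ refers to the Euclidean norm.

We have $\lambda/\sqrt k\to\ell$. If $t\to t_*$ along a sequence, then $\|T_t\bar x\|/\sqrt k\to N_{t_*}$. If moreover $N_{t_*}>0$, then

$$
\frac{\omega(T_t\bar x)}{\sqrt k}\to\mu_{t_*},\qquad\frac{\langle T_t\bar x,\bar v\rangle}{\|T_t\bar x\|}\to c_{t_*},\qquad\frac{\|\bar x-T_t\bar x\|^2}{kt^2}\to p_{t_*}. \tag{6.4}
$$

The last limit is for $t>0$. It remains valid when $t_*=0$, because $X>0$.

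Our analysis uses the potential function $\varphi(t):=\mu_t+\ell d_t$. By (6.3) and (A3),

$$
\varphi'(t)=-\mu_t'\Big(\frac{\ell c_t}{\sqrt{p_t-\mu_t^2}}-1\Big)>0\qquad(0<t\le\bar t).
$$

By (A1), we can fix $t_0\in(0,\bar t)$ with $p_{t_0}<\ell^2$. We also fix $\varphi_*\in(\varphi(t_0),\varphi(\bar t))$ and define

$$
\mathcal L:=\{x:\ Ax=b,\ \omega(x)\le\varphi_*\sqrt k\},\qquad\Omega:=\{x\in\mathcal L:\ \|x-\bar x\|<d_{\bar t}\|x\|\}.
$$

We will show that the iterates cannot leave $\Omega$, that no point of $\Omega\setminus\{\bar x\}$ is nearly stationary, and that $x^0\in\Omega$.

**Lemma 6.2 (A trapping region).** *For large $n$, every convex subset of $\mathcal L$ that meets $\Omega$ is contained in $\Omega$. Moreover, every $x\in\Omega$ satisfies*

$$
\tfrac12\sqrt k\le\|x\|\le4\sqrt k,\qquad\langle x,\bar v\rangle\ge c_{\bar t}\|x\|,\qquad\omega(x)\ge\tfrac12\mu_{\bar t}\sqrt k.
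$$

*Proof.* Let $x$ be feasible with $\|x-\bar x\|\le d_{\bar t}\|x\|$, and put $v=x/\|x\|$. Condition (A2) implies $d_{\bar t}^2<1/2$, which gives the bounds on $\|x\|$. Since $v$ is within distance $d_{\bar t}<1$ of the ray $\mathbb R_+\bar v$, we have $\langle v,\bar v\rangle\ge c_{\bar t}$. By (2.1) and (6.3),

$$
\bar t\,\|v_S\|_1\ge\langle\bar x,v\rangle-\|T_{\bar t}\bar x\|\ge\sqrt k\,(c_{\bar t}-N_{\bar t}-o(1))=\sqrt k\,(\bar t\mu_{\bar t}-o(1)).
$$

Adding the bound on $\|v_{S^c}\|_1$ from (K), we obtain

$$
\frac{\omega(x)}{\sqrt k}\ge\mu_{\bar t}+\ell\,\frac{\|x-\bar x\|}{\|x\|}-o(1).
$$

This gives the bound on $\omega(x)$. It also shows that no point of $\mathcal L$ satisfies $\|x-\bar x\|=d_{\bar t}\|x\|$, since $\varphi_*<\varphi(\bar t)$. The first assertion follows by connectedness. ∎

The next lemma shows that nearly stationary points are close to multiples of soft thresholdings of the signal.

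**Lemma 6.3.** *Along a subsequence of dimensions, let $x\ne\bar x$ be feasible, and put $h=x-\bar x$, $f=h/\|h\|$ and $t=\|h\|/\lambda$. Suppose that $\beta\ge0$, $\xi\in\partial\|x\|_1$ and $y\in{\rm range}(A^T)$ satisfy*

$$
\beta\|x\|=O(\sqrt k),\qquad\limsup\beta t<\tfrac12,\qquad y=\xi-\beta x+o(\sqrt k).
$$

*Then*

$$
y_S=-\lambda f+o(\sqrt k),\qquad\xi_S-\beta x=-\lambda f+o(\sqrt k), \tag{6.5}
$$

$$
(1-\beta t)x=T_t\bar x+t\,o(\sqrt k),\qquad\xi_S=\frac{\bar x-T_t\bar x}t+o(\sqrt k). \tag{6.6}
$$

*Proof.* Apply (Q) to $u=y_S$ to obtain $z$. Since $y\perp\ker A$ and $\|\xi\|_\infty\le1$,

$$
\|y_S\|^2=\langle y,z\rangle\le\|z\|_1+O(\sqrt k)\|z\|\le(1+o(1))\lambda\|y_S\|.
$$

Thus $\|y_S\|\le(1+o(1))\lambda$.

Next, $\langle y,f\rangle=0$ and $x_{S^c}=t\lambda f_{S^c}$. In particular, $\langle\xi,f_{S^c}\rangle=\|f_{S^c}\|_1$. Hence

$$
\|f_S\|+o(1)\ge-\frac{\langle y_S,f\rangle}\lambda=\frac{\|f_{S^c}\|_1}\lambda-\beta t\|f_{S^c}\|^2+o(1)\overset{\rm(a)}\ge1-2\beta t(1-\|f_S\|)-o(1),
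$$

where (a) uses (K) and $1-\|f_S\|^2\le2(1-\|f_S\|)$. It follows that $(1-2\beta t)(1-\|f_S\|)\le o(1)$, so $\|f_{S^c}\|\to0$. The same display now gives $-\langle y_S,f\rangle\ge(1-o(1))\lambda$. Expanding $\|y_S+\lambda f\|^2$ proves the first relation in (6.5). The second follows because $\beta x_{S^c}=\beta t\lambda f_{S^c}=o(\sqrt k)$.

Since $\lambda f=h/t$, restricting (6.5) to $S$ gives

$$
(1-\beta t)x_S+t\xi_S=\bar x+t\,o(\sqrt k).
$$

Applying $T_t$ to the left side yields exactly $(1-\beta t)x_S$, because $1-\beta t>0$ and $\xi\in\partial\|x\|_1$. Now (6.6) follows from the nonexpansiveness of $T_t$ and $I-T_t$, together with $x_{S^c}=t\,o(\sqrt k)$. ∎

**Proposition 6.4 (No spurious stationary points in $\Omega$).** *There is $\nu>0$ such that, for large $n$,*

$$
{\rm dist}\Big(\xi-\frac{\omega(x)}{\|x\|}x,\ {\rm range}(A^T)\Big)\ge\nu\sqrt k\qquad\text{for all }x\in\Omega\setminus\{\bar x\},\ \xi\in\partial\|x\|_1.
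$$

*Proof.* Suppose not. Along a subsequence, we then have $x\in\Omega\setminus\{\bar x\}$, $\xi\in\partial\|x\|_1$ and $y\in{\rm range}(A^T)$ with $y=\xi-\beta x+o(\sqrt k)$, where $\beta=\omega(x)/\|x\|$. In the notation of Lemma 6.3, we have $\beta\|x\|\le\varphi_*\sqrt k$, and (A2) gives

$$
\limsup\beta t=\limsup\frac{\omega(x)}\lambda\frac{\|h\|}{\|x\|}\le\frac{\varphi(\bar t)d_{\bar t}}\ell<\frac12.
$$

So Lemma 6.3 applies.

By Lemma 6.2, $t$ is bounded, and we may assume that $t\to t_*$. By (6.6), $\|T_t\bar x\|\ge\sqrt k/4-o(\sqrt k)$. Hence $N_{t_*}>0$, and

$$
v:=\frac x{\|x\|}=\frac{T_t\bar x}{\|T_t\bar x\|}+o(1).
$$

From (6.4) and (6.6) we obtain

$$
\langle v,\bar v\rangle\to c_{t_*},\qquad\frac{\|\xi_S\|^2}k\to p_{t_*},\qquad\frac{\langle\xi_S,v\rangle}{\sqrt k}=\frac{\|v_S\|_1}{\sqrt k}\to\mu_{t_*}.
$$

Since $\langle v,\bar v\rangle\ge c_{\bar t}$, we have $t_*\le\bar t$.

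Our choice of $\beta$ gives $\langle\xi-\beta x,x\rangle=0$. Therefore $\langle y_S,\bar x\rangle=\langle y,x\rangle=o(k)$, and (6.5) yields $\langle f,\bar v\rangle\to0$. The unit vector $v$ lies in the span of $\bar v$ and $f$, so $1-\langle f,v\rangle^2\to c_{t_*}^2$. Finally, projecting the second relation in (6.5) onto $v^\perp$ gives

$$
\|\xi_S\|^2-\langle\xi_S,v\rangle^2=\lambda^2(1-\langle f,v\rangle^2)+o(k).
$$

In the limit, $p_{t_*}-\mu_{t_*}^2=\ell^2c_{t_*}^2$. This contradicts (A3). ∎

**Lemma 6.5 (Initialization).** *For large $n$ and every choice of $\widehat x$, problem (6.1) has a solution, and all its solutions belong to $\Omega$.*

*Proof.* Put $t=\|\widehat x-\bar x\|/\lambda$. We first show that

$$
t\le t_0\quad\text{and}\quad\widehat x=T_t\bar x+o(\sqrt k). \tag{6.7}
$$

This is clear if $\widehat x=\bar x$. Otherwise, optimality of $\widehat x$ provides $\xi\in\partial\|\widehat x\|_1\cap{\rm range}(A^T)$. Lemma 6.3 with $\beta=0$ and $y=\xi$ gives $\|\bar x-T_t\bar x\|/t=(\ell+o(1))\sqrt k$. The left side is nonincreasing as a function of $t$, and its value at $t_0$ is $(\sqrt{p_{t_0}}+o(1))\sqrt k$. Since $p_{t_0}<\ell^2$, we have $t\le t_0$ for large $n$. Then (6.6) gives (6.7).

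Let $u$ be the positive multiple of $T_t\bar x$ for which $u-\bar x\perp\bar x$. By (6.4), $\|u-\bar x\|=(d_t+o(1))\|u\|$. Apply (Q) to $\bar x-u$ to obtain $z$, and put $x'=u+z$. Then $x'$ is feasible and $\|z\|=o(\|u\|)$. Moreover,

$$
\|x'\|_1\le(\varphi(t)+o(1))\sqrt k\,\|u\|,\qquad\frac{\langle x',\widehat x\rangle}{\|\widehat x\|}=(1+o(1))\|u\|,\qquad\frac{\|x'-\bar x\|}{\|x'\|}=d_t+o(1).
$$

Consider the closed convex set

$$
\mathcal C:=\{x:\ Ax=b,\ \|x\|_1\le\varphi_*\sqrt k\,\langle x,\widehat x\rangle/\|\widehat x\|\}\subseteq\mathcal L.
$$

Since $\varphi(t)\le\varphi(t_0)<\varphi_*$ and $d_t\le d_{t_0}<d_{\bar t}$, we have $x'\in\mathcal C\cap\Omega$ for large $n$. By Lemma 6.2, $\mathcal C$ is contained in $\Omega$, and hence is compact. As $\mathcal C$ is a nonempty lower level set of (6.1), the conclusion follows. ∎

We state the convergence theorem without the normalization of $\bar x$.

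**Theorem 6.6 (Exact recovery by Algorithm 1).** *Suppose that Assumption 6.1 holds. There is a constant $C$, independent of $n$, such that w.h.p. the following is true for every $\alpha>0$. Algorithm 1 is well defined, its iterates satisfy $\|x^j\|\le4\|\bar x\|$, and*

$$
x^j=\bar x\qquad\text{for all }j\ge C(\bar\alpha+\bar\alpha^{-1}),\qquad\text{where }\bar\alpha:=\alpha\|\bar x\|/\sqrt k.
$$

*For the computable choice $\alpha=\|x^0\|_1/\|x^0\|^2$, the number of iterations needed is bounded independently of $n$.*

*Proof.* Normalize $\|\bar x\|=\sqrt k$, so that $\bar\alpha=\alpha$. Write $\omega_j=\omega(x^j)$ and $v^j=x^j/\|x^j\|$. Comparing $x^{j+1}$ with $x^j$ in (6.2), as in [17, 22], gives

$$
\|x^{j+1}\|_1-\omega_j\langle x^{j+1},v^j\rangle\le-\frac\alpha2\|x^{j+1}-x^j\|^2. \tag{6.8}
$$

The convex function $\|x\|_1-\omega_j\langle x,v^j\rangle$ is thus nonpositive on the segment $[x^j,x^{j+1}]$, so $\omega\le\omega_j$ there. By Lemmas 6.2 and 6.5 and induction, all iterates belong to $\Omega$. In particular, they satisfy the stated norm bound.

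Put $\Delta_j=(\omega_j-\omega_{j+1})/\sqrt k$ and $s_j=\|x^{j+1}-x^j\|/\sqrt k$. Dividing (6.8) by $\|x^{j+1}\|\le4\sqrt k$ yields $\Delta_j\ge\alpha s_j^2/8$. The optimality condition for (6.2) provides $\xi\in\partial\|x^{j+1}\|_1$ with

$$
\xi-\omega_jv^j+\alpha(x^{j+1}-x^j)\in{\rm range}(A^T).
$$

Also, $\|v^{j+1}-v^j\|\le2\|x^{j+1}-x^j\|/\|x^j\|\le4s_j$. If $x^{j+1}\ne\bar x$, then Proposition 6.4 gives

$$
\nu\le\Delta_j+(4\varphi_*+\alpha)s_j\le\Delta_j+(4\varphi_*+\alpha)\sqrt{8\Delta_j/\alpha}.
$$

This implies $\Delta_j\ge\nu'/(\alpha+\alpha^{-1})$, where $\nu'>0$ depends only on $\nu$ and $\varphi_*$.

Since $\sum_j\Delta_j\le\varphi_*$, at most $\varphi_*(\alpha+\alpha^{-1})/\nu'$ indices $j$ satisfy $x^{j+1}\ne\bar x$. The objective strictly decreases whenever the iterate moves. So an iterate that left $\bar x$ could never return, contradicting this count. This proves the first assertion.

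Finally, for $\alpha=\omega(x^0)/\|x^0\|$, Lemma 6.2 gives $\mu_{\bar t}/8\le\alpha\le2\varphi_*$. ∎

### 6.2. Gaussian, uniform and Laplace signals

For these three laws, Algorithm 1 succeeds at every finite value of $\lim m/(2kL)$ above the threshold for global minimization.

**Corollary 6.7.** *Consider the sparse regime with $m/(2k\log(n/k))\to\ell^2\in(0,\infty)$. The conclusions of Theorem 6.6 hold if the nonzero entries are independent, identically distributed, and*

(i) *centered Gaussian, with $\ell^2\ge0.63$;*

(ii) *uniform on a symmetric interval, with $\ell^2\ge0.74$; or*

(iii) *Laplace, with $\ell^2>1/2$.*

*In each case, if $\ell^2>\kappa(X)$, then w.h.p. the unique global minimizer of (1.1) is $\bar x$, and it is computed by two linear programs and a bounded number of convex quadratic programs.*

*Proof.* We verify Assumption 6.1. By (6.3), $p_{\bar t}=\mu_{\bar t}^2+d_{\bar t}^2/\bar t^{\,2}$. Condition (A2) is equivalent to $d_{\bar t}^2<1/2$ together with

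$$
E:=\frac{4d_{\bar t}^2\mu_{\bar t}^2}{(1-2d_{\bar t}^2)^2}<\ell^2.
$$

Direct integration gives the following formulas.

- For Gaussian entries, $M_t:=\mathbb E(X-t)_+=\sqrt{2/\pi}\,e^{-t^2/2}-tP_t$, $N_t^2=P_t-tM_t$ and $c_t=P_t/N_t$. At $t=3/4$, we have $P_t=0.45325\ldots$, $M_t=0.26233\ldots$ and $N_t^2=0.25650\ldots$.
- For uniform entries and $y=t/\sqrt3$, we have $\mu_t^2=3(1-y)/4$ and $p_t=1-2y/3$.
- For Laplace entries and $y=t/\sqrt2$, we have $\mu_t^2=e^{-2y}/2$ and $c_t=(1+y)e^{-y}$.

These yield the upper bounds below, which prove (A1) and (A2).

| Law | $\bar t$ | $\mu_{\bar t}^2\le$ | $d_{\bar t}^2\le$ | $p_{\bar t}\le$ | $E\le$ |
|---|---|---|---|---|---|
| Gaussian | $0.75$ | $0.27$ | $0.2$ | $0.626$ | $0.6$ |
| uniform | $0.4\sqrt3$ | $0.45$ | $0.136$ | $0.734$ | $0.47$ |
| Laplace | $0.6\sqrt2$ | $0.151$ | $0.23$ | $0.471$ | $0.48$ |

It remains to check (A3). In the first two cases $P_t$ is convex, so

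$$
p_t=\int_0^12yP_{ty}\,dy\le\frac13+\frac23P_t.
$$

Moreover, $N_t^2$ is log-concave, as in the proof of Proposition 3.4(iii). Since $(N_t^2)'=-2\mu_tN_t$ and $(N_t^2)''=2P_t$, this means that $\mu_t^2\ge P_t/2$. Hence, for $t\le\bar t$,

$$
p_t-\mu_t^2\le\frac13+\frac{P_t}6\le\frac12<0.63\times0.8\le\ell^2c_t^2.
$$

In the Laplace case, (A3) at $t=0$ reads $1/2<\ell^2$. For $0<y\le0.6$, it suffices by (6.3) to show that $d_t^2\le y^2c_t^2$, that is,

$$
e^{2y}\le(1+y)^2(1+y^2)=1+2y+2y^2+2y^3+y^4.
$$

The function $(e^{2y}-1-2y-2y^2)/y^3$ is increasing, since its power series has positive coefficients. Its value at $0.6$ is less than $1.86$. This proves (A3).

The last assertion follows from Corollary 4.4, since $0.63<2/\pi$ and $0.74<3/4$. ∎

Assumption 6.1 is only a sufficient condition. We do not know whether the threshold (1.4) can be attained in polynomial time for every profile.
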